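\documentclass[aps,tightenlines,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eq}[2]{\begin{equation}\label{#1}#2\end{equation}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Small Worlds with Bottlenecks: Distances in Block Models at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A network made of several families of nodes can be a small world even when very few links pass between the families. In this paper, we determine typical distances in such networks up to a bounded number of links. We consider stochastic block models with any fixed number of families, each belonging to a supercritical module. The relative sizes of the families are arbitrary, degrees may be unbounded, and the number of bridges between two families may grow arbitrarily slowly. We prove that the distance is given, uniformly in these parameters, by a mean field recursion supplemented with a cutoff. For weakly coupled families the recursion reduces to a variational problem over routes. For the dimorphic networks of Jackson and Patil in the spinodal regime, we also obtain the asymptotically exact distribution of shortest path lengths, which involves a semistable random amplitude of infinite mean. The mean field approximation based on counting paths misses this amplitude, and fails at leading order in $\log N$ when the bridges number a sublinear power of $N$. The spinodal regime divides into two phases, according to whether or not the strongly connected family shortens distances within the weakly connected one.
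\end{abstract}
\maketitle
\tableofcontents

\section{Preliminaries}

Soon after the letter-passing experiments of Travers and Milgram \cite{TM}, Granovetter argued that the reach of a social network depends disproportionately on the few acquaintances that bridge otherwise separate circles \cite{Gr}. The simplest random network in which this idea can be examined is the stochastic block model \cite{HLL}, where nodes are sorted into families and the probability of a link depends only on the families of its endpoints. How far apart are two nodes of such a network when the families differ greatly in size and density, and the bridges between them are scarce?

For a single family the answer is well understood. Analytic approximations to the distribution of shortest path lengths were developed in \cite{FFH,Katzav}. Its limiting form, a mixture of discretized Gumbel laws governed by two branching process limits, was established in \cite{HHM,EHH}. For several families of comparable size with link probabilities of order $1/N$, typical distances are $(1+o(1))\log N/\log\lambda$, where $\lambda$ is the leading eigenvalue of the matrix of mean degrees \cite{BJR}. Distributional results for multitype networks were obtained by Barbour and Reinert \cite{BR}.

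Jackson and Patil \cite{JP} proposed a mean field approximation that treats different paths as independent, and applied it to a two family model that they call a \textit{dimorphic network}. They distinguished disordered, induced and spinodal small worlds, the last consisting of two well connected sub-networks joined by few bridges. Loomba and Jones \cite{LJ} subsequently derived recursions for path lengths in general sparse ensembles, assuming that there are no bottlenecks and that all non-zero link probabilities are of order $1/N$. More recently, Maitra \cite{Maitra} proved that distances are of logarithmic order in multipartite networks with given degrees and parts of linear size, without assuming irreducibility. At the opposite extreme, Asher et al.\ \cite{Asher} treated modules joined by at most one link. Percolation has been studied in block models whose structure changes with $N$ \cite{PLSK}, as has the delay between outbreaks in weakly linked blocks \cite{SJS}. We are not aware of a determination of distances that covers the range between a single bridge and a number of bridges proportional to $N$.

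In this paper we give one. Our main result (Theorem \ref{main}) identifies the distance up to a bounded error for any fixed number of families, with no assumption on their relative sizes and no upper bound on their degrees. Our second result (Theorem \ref{law}) gives the full limiting distribution for spinodal dimorphic networks. It shows that as the coupling weakens, the total variation distance between the mean field distribution of \cite{JP} and the true distribution tends to one for paths between the families.

Several of the ingredients come from other fields. The threshold construction of section II is due to Sellke \cite{Sellke}, and its discrete time form is standard for Reed--Frost epidemics \cite{ST}. Cutting off a mean field equation at the level of a single particle is an idea associated with Brunet and Derrida \cite{BD}. The description of an epidemic curve by the Laplace transform of a branching process limit appears in \cite{BR2}. Stable amplitudes, and piecewise linear growth exponents, are familiar from models of mutation in growing populations \cite{DMo,NCA,DMa}.

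The paper is arranged as follows. In section II we represent the neighborhoods of a node exactly by a monotone recursion. In section III we state the main theorem and solve its recursion at weak coupling. Section IV gives the distribution of distances in dimorphic networks, and section V describes the resulting phases. We conclude in section VI. The longer proofs are given in the appendices.

\section{Random networks from random thresholds}

Consider $r$ families $V_1,\dots,V_r$ of sizes $n_1,\dots,n_r$, with $N=\sum_c n_c$. Distinct nodes in $V_c$ and $V_{c'}$ are linked independently with probability $p_{cc'}=p_{c'c}<1$. We call the resulting network $G$, and define
\eq{MB}{M_{cc'}:=-n_{c'}\log(1-p_{cc'}),\qquad B_{cc'}:=n_cM_{cc'}=B_{c'c}.}
For small $p_{cc'}$, $M_{cc'}$ is essentially the mean number of neighbors in $V_{c'}$ of a node in $V_c$, and $B_{cc'}$ with $c\ne c'$ is the mean number of bridges. We are interested in the distance $d(u,v)$ between distinct nodes $u\in V_a$ and $v\in V_b$.

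Let $R_c(t)$ be the number of nodes of $V_c$ within distance $t$ of $u$. We regard $R(t)$ as a row vector, so that $R(0)$ is the unit vector $e_a$, and set $y(t):=R(t)M$. Since the nodes of a family are exchangeable,
\eq{exch}{\PP(d(u,v)\le k)=\frac{\EE R_b(k)-\delta_{ab}}{n_b-\delta_{ab}}.}

Now give each node of $V_c$ other than $u$ an independent exponential threshold of mean $n_c$, and let $F_c(y)$ count the thresholds in $V_c$ that are at most $y$. The process $R$ has exactly the law of the solution of
\eq{sellke}{R_c(t+1)=\delta_{ac}+F_c(y_c(t)).}
Indeed, given the first $t$ shells around $u$, each unreached node of $V_c$ independently remains unreached at the next step with probability
\[
\prod_{c'}(1-p_{c'c})^{R_{c'}(t)-R_{c'}(t-1)}=e^{-[y_c(t)-y_c(t-1)]/n_c},
\]
where $R(-1):=0$. By lack of memory, the thresholds give the same transition probabilities.

All the randomness now resides in $r$ increasing functions, which can be controlled once and for all.

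\begin{lemma}\label{good}
For every $\eta>0$ there are $\theta\in(0,1]$ and $A\ge1$, depending only on $\eta$ and $r$, such that with probability at least $1-\eta$, for all $c$ and all $y\ge0$,
\eq{env}{F_c(y)=0\ \text{ if }y<\theta,\qquad \big|F_c(y)-n_c(1-e^{-y/n_c})\big|\le Ay^{3/4}.}
This remains true if nodes are deleted beforehand, keeping $M$ and the law of the thresholds unchanged, provided that at most $n_c^{3/4}$ nodes of each $V_c$ carry no threshold.
\end{lemma}

\begin{proof}
Both the mean and the variance of $F_c(y)$ are at most $y$. Hence $\PP(F_c(\theta)>0)\le\theta$, and Chebyshev's inequality gives
\[
\PP\big(|F_c(j^4)-\EE F_c(j^4)|>A'j^3\big)\le (A'j)^{-2}.
\]
Take $\theta$ small and $A'$ large, and sum over $c$ and $j\ge1$. Outside these events, since $F_c$ is monotone and $\EE F_c$ is $1$-Lipschitz, the deviation from the mean is at most $(8A'+15)y^{3/4}$ for all $y\ge1$. It is at most $A'+1$ for $\theta\le y\le1$, and at most $y$ for $y<\theta$. Finally, the nodes without thresholds lower the mean by at most $n_c^{3/4}\min\{1,y/n_c\}\le y^{3/4}$.
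\end{proof}

\section{Small worlds --- a mean field description with a cutoff}

A mean field treatment replaces $F_c$ by its average. The first statement in Eq.~\ref{env} shows what is lost in doing so. When $y$ is small, the average of $F_c(y)$ is a small positive number, whereas its typical value is zero. If $V_c$ is densely connected, this fictitious fraction of a node then multiplies rapidly. We shall see that removing it is the only correction needed to locate the distance.

We first exclude critical behavior. Fix $\gamma\in(0,1]$ and an integer $\ell\ge1$. Call two families $c,c'$, possibly equal, \textit{tied} if $M_{cc'}\ge\gamma$ and $M_{c'c}\ge\gamma$. A \textit{module} is a maximal set of families connected by ties. Let $M^\circ$ be $M$ with the entries of untied pairs set to zero, and let $G^\circ$ be the network that retains only the links between tied families. We assume that
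\eq{H}{\big[(M^{\circ})^\ell\big]_{cc}\ge2\qquad\text{for every }c,}
which says that every module is supercritical. We also assume that the graph on the families with edges $\{c,c'\}$ for $p_{cc'}>0$ is connected.

If each family is supercritical by itself, with $M_{cc}\ge2^{1/\ell}$, then Eq.~\ref{H} holds with $\gamma=1$ whatever the other entries may be. The condition also allows subcritical families, or families with no internal links, provided that they belong to a supercritical module.

Set $\chi:=\gamma^\ell$, and define a deterministic recursion by $x(0)=e_a$ and
\eq{rec}{x_c(t+1)=\min\Big\{n_c,\ \delta_{ac}+(x(t)M)_c\,\one\big[(x(t)M)_c\ge\chi\big]\Big\}.}
Its arrival time in family $b$ is
\eq{T}{T_{ab}:=\min\{t:\ x_b(t)\ge\chi n_b\}.}
When $\gamma=1$, the rule is simply to discard populations of less than one node, and to wait until $V_b$ is full.

An upper bound on the distance requires some condition on the endpoints, which might for instance be isolated. We call a node \textit{$L$-anchored} if its component in $G^\circ$ has at least $L$ nodes. For large families, this includes every node in a giant component of its own family or module.

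\begin{theorem}\label{main}
For every $r,\gamma,\ell$ and $\eta>0$ there is a constant $L$ with the following property. Consider any block model satisfying the assumptions above, in which every $n_c\ge L$, and every $B_{cc'}$ with $c\ne c'$ is either zero or at least $L$. Then $T_{ab}$ is finite, and for distinct $u\in V_a$, $v\in V_b$,
\begin{align}
\PP\big(d(u,v)<T_{ab}-L\big)&\le\eta,\label{low}\\
\PP\big(d(u,v)>T_{ab}+L,\ \ u\text{ and }v\text{ are $L$-anchored}\big)&\le\eta.\label{up}
\end{align}
\end{theorem}

The proof is given in Appendix A. We stress that $L$ does not depend on $N$, on the ratios of the $n_c$, or on the link probabilities. Thus $d(u,v)=T_{ab}+O_{\PP}(1)$ for anchored nodes, whether the bridges number $\log\log N$, $\sqrt N$ or $N$. A lower bound on the non-zero $B_{cc'}$ is unavoidable, since otherwise the families could fail to be linked at all.

\subsection{Routes through many families}

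At weak coupling the recursion can be solved. A \textit{route} is a sequence of families $c_0=a,c_1,\dots,c_j=b$ in which consecutive members are distinct and $B_i:=B_{c_{i-1}c_i}>0$. Families may be revisited. Suppose that the exploration enters $V_{c_i}$ through $\beta_i$ bridges. In order to find $\beta_{i+1}$ of the $B_{i+1}$ bridges leading onward, it must cover a fraction $\beta_{i+1}/B_{i+1}$ of that family. Writing $\kappa_c=M_{cc}$ and $\log^+=\max\{\log,0\}$, this leads to
\eq{route}{D_{ab}:=\inf_{\rm routes}\ \min_{1\le\beta_i\le B_i}\ \sum_{i=0}^{j}\frac{1}{\log\kappa_{c_i}}\log^+\frac{n_{c_i}\,\beta_{i+1}}{\beta_i\,B_{i+1}},}
with the conventions $\beta_0=\beta_{j+1}=B_{j+1}=1$.

\begin{proposition}\label{routes}
In the setting of Theorem \ref{main} with $\gamma=1$, suppose that the $\kappa_c$ lie in a fixed compact subset of $(1,\infty)$, and that $M_{cc'}\le N^{-\epsilon_0}$ for $c\ne c'$, with $\epsilon_0>0$ fixed. Then $T_{ab}=D_{ab}+O(\log\log N)$, and only routes of bounded length contribute to Eq.~\ref{route}.
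\end{proposition}

This is proved in Appendix B. For each route, Eq.~\ref{route} is a linear program in the variables $\log\beta_i$. When the sizes and the numbers of bridges are powers of $N$, the limit of $d(u,v)/\log N$ is therefore a piecewise linear function of their exponents. The error term cannot be improved in general, as we show in section V.

\section{Dimorphic networks}

We now specialize to the model of \cite{JP}. A strong family of $n_s=m$ nodes and a weak family of $n_w=N-m$ nodes have internal link probabilities $\kappa_s/n_s$ and $\kappa_w/n_w$, and bridges appear with probability $p_I$. We write
\eq{eps}{B:=B_{sw},\qquad \epsilon_s:=B/n_s,\qquad\epsilon_w:=B/n_w.}
Thus $\epsilon_c$ is essentially the number of bridges per node of $V_c$, and $\epsilon_s$ corresponds to the parameter $\kappa_I$ of \cite{JP}. In this section $\kappa_s>\kappa_w>1$ are fixed, and we take the spinodal limit
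\eq{spin}{B\to\infty,\qquad\epsilon_s\to0,\qquad\epsilon_w\to0,\qquad\epsilon_s\epsilon_w\log n_s\to0.}

Let $W_c$ be the limit of the size of generation $t$, divided by $\kappa_c^t$, in a branching process with Poisson($\kappa_c$) offspring. We recall from \cite{AN} that $W_c$ has mean one and finite variance, and that it vanishes almost surely only on extinction. The function $\psi_c(z):=1-\EE e^{-zW_c}$ satisfies
\eq{poinc}{\psi_c(\kappa_cz)=1-e^{-\kappa_c\psi_c(z)},\qquad\psi_c(z)=z+O(z^2).}

An exploration that starts in the weak family finds about $\epsilon_wW_w\kappa_w^t$ bridges at step $t+1$, and each of these starts a faster exploration of the strong family. Their combined amplitude is
\eq{S}{S:=\sum_{t\in\mathbb Z}\kappa_s^{-t-1}\sum_{i=1}^{\nu_t}W_s^{(t,i)}.}
Here, given $W_w$, the $\nu_t$ are independent Poisson variables of means $\epsilon_wW_w\kappa_w^t$, and the $W_s^{(t,i)}$ are independent copies of $W_s$. The sum converges, since only finitely many $\nu_t$ with $t<0$ are non-zero and $\kappa_w<\kappa_s$. It is positive whenever $W_w>0$, and
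\eq{Hdef}{\EE\big[e^{-zS}\,\big|\,W_w\big]=e^{-\epsilon_wW_wH(z)},\qquad H(z):=\sum_{t\in\mathbb Z}\kappa_w^t\,\psi_s(z\kappa_s^{-t-1}).}
Shifting the index gives $H(\kappa_sz)=\kappa_wH(z)$. Hence $H(z)$ is $z^\alpha$ times a periodic function of $\log z$, where
\eq{alpha}{\alpha:=\frac{\log\kappa_w}{\log\kappa_s}<1.}
In other words, given $W_w>0$, the amplitude $S$ is a positive semistable variable of index $\alpha$. Its mean is infinite, and its typical size is $\epsilon_w^{1/\alpha}$.

We assign to each endpoint a pair of amplitudes,
\eq{X}{(X_s,X_w):=\begin{cases}(W_s,\,0)&\text{for a node of the strong family},\\ (S,\,W_w)&\text{for a node of the weak family}.\end{cases}}
All three distributions of shortest paths are then given by a single formula.

\begin{theorem}\label{law}
Let $X$ and $X'$ be independent amplitudes assigned to $u$ and $v$, and set
\[
g_c(k):=\frac{\kappa_c^{k+1}}{(\kappa_c-1)\,n_c}.
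\]
In the limit of Eq.~\ref{spin}, uniformly in $k\ge0$,
\eq{exact}{\PP\big(d(u,v)>k\big)=\EE\exp\big[-g_s(k)X_sX_s'-g_w(k)X_wX_w'\big]+o(1).}
\end{theorem}

The proof is given in Appendix C. For two strong nodes, Eq.~\ref{exact} is the known law for a single Erd\H{o}s--R\'enyi network \cite{EHH}. The new content lies in the other two cases. For two weak nodes, the two terms in the exponent describe a competition between paths that cross the strong family and paths that avoid it.

We can now see why counting paths fails. Averaging the terms $t\ge0$ of Eq.~\ref{S}, as a first moment calculation does, gives $\epsilon_w/(\kappa_s-\kappa_w)$. This is much larger than the typical value $\epsilon_w^{1/\alpha}$. The average is dominated by the rare networks in which a bridge happens to lie next to $u$.

\section{Phases of small worlds in dimorphic networks}

\subsection{Disordered and induced small worlds}

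Suppose first that $m/N$, $\kappa_s$, $\kappa_w$ and $\kappa_I>0$ are all fixed, and that the leading eigenvalue $\lambda$ of the limit of $M$ exceeds one. We allow $\kappa_w<1$. Taking $\gamma$ below the smallest non-zero entry and $\ell$ large and even, Eq.~\ref{H} holds and the cutoff never acts. Until a family is full we have $x(t)=e_a\sum_{j\le t}M^j$, whose components are of order $\lambda^t$. Theorem \ref{main} gives
\[
d(u,v)=\frac{\log N}{\log\lambda}+O_\PP(1)
\]
on the giant component. This confirms the logarithmic scaling found in \cite{JP} for these two regimes, in agreement with \cite{BJR}.

\subsection{Spinodal small worlds}

In the limit of Eq.~\ref{spin}, the variables $W_s$, $W_w$ and $S/\epsilon_w^{1/\alpha}$ are tight in $(0,\infty)$ when conditioned to be non-zero. Theorem \ref{law} therefore shows that, conditionally on $u$ and $v$ being connected, $d(u,v)$ is within $O_\PP(1)$ of
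\begin{align}
D_{ss}&=\frac{\log n_s}{\log\kappa_s},\label{Dss}\\
D_{sw}&=\frac{\log n_s}{\log\kappa_s}+\frac{\log(1/\epsilon_w)}{\log\kappa_w},\label{Dsw}\\
D_{ww}&=\min\left\{\frac{\log n_w}{\log\kappa_w},\ \frac{\log n_s}{\log\kappa_s}+\frac{2\log(1/\epsilon_w)}{\log\kappa_w}\right\}.\label{Dww}
\end{align}

Let us compare this with \cite{JP}, assuming that $m\gg\log^2N$. There, the probability that the distance exceeds $k$ is approximated by the product of $1-\PP(\text{the path is present})$ over all self-avoiding paths of length at most $k$. This product is at most $e^{-\mu_k}$, where $\mu_k$ is the mean number of such paths of length $k$. Retaining only the paths whose interior nodes are all strong gives, for $k=O(\log N)$,
\eq{mu}{\mu_k^{sw}\ge(1-o(1))\frac{\epsilon_w\kappa_s^{k-1}}{n_s},\qquad\mu_k^{ww}\ge(1-o(1))\frac{\epsilon_w^2\kappa_s^{k-2}}{n_s}.}
The mean field distance between the families is thus at most $\log(n_s/\epsilon_w)/\log\kappa_s+O_\PP(1)$. This falls short of Eq.~\ref{Dsw} by
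\eq{gap}{\left(\frac1{\log\kappa_w}-\frac1{\log\kappa_s}\right)\log\frac1{\epsilon_w}\ \longrightarrow\ \infty.}
The two distributions therefore concentrate on disjoint ranges of $k$, and their total variation distance tends to one. When $\epsilon_w$ is a negative power of $N$, even the coefficient of $\log N$ is wrong.\footnote{The spinodal example of \cite{JP} has $\kappa_s=7$, $\kappa_w=5$ and $\epsilon_w=1/120$, for which the expression in Eq.~\ref{gap} is about half a link. There is thus no conflict with the agreement reported there.}

\subsection{Shortcut small worlds}

The two entries in Eq.~\ref{Dww} cross when the number of bridges is of order
\eq{Bc}{B_*=\sqrt{n_w\,n_s^{\alpha}}.}
For $B\ll B_*$, distances within the weak family are asymptotically distributed as if the strong family were absent. For $B\gg B_*$, the first term in the exponent of Eq.~\ref{exact} dominates, and a typical shortest path between weak nodes passes through the strong family. In this \textit{shortcut} phase, distances in the weak family are reduced by a diverging amount, although only a vanishing fraction of its nodes carry a bridge. When $B$ is of order $B_*$, both terms of Eq.~\ref{exact} contribute, and the formula describes the crossover.

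For example, take $m$ proportional to $N$ and $B=N^\beta$ with $0<\beta<1$. For connected weak nodes,
\eq{coef}{\frac{d(u,v)}{\log N}\ \longrightarrow\ \frac{\min\{1,\ \alpha+2(1-\beta)\}}{\log\kappa_w}}
in probability, with a kink at $\beta_*=(1+\alpha)/2$. By Eq.~\ref{mu}, the mean field approximation already predicts a shortcut for $\beta>(3-1/\alpha)/2$. This is strictly smaller than $\beta_*$, since $\alpha+1/\alpha>2$. For $\alpha\le1/3$ it predicts a shortcut for every $\beta>0$.

\subsection{Resonant small worlds}

Finally, let $\kappa_s=\kappa_w=\kappa>1$, with $B\to\infty$ and $(\epsilon_s+\epsilon_w)\log N\to0$. Theorem \ref{law} does not cover this case, but Theorem \ref{main} does. We start Eq.~\ref{rec} in the family $s$, with $\gamma=1$.

The leading eigenvalue of $M$ is $\kappa+o(1/\log N)$, so that $x_s(t)\asymp\min\{\kappa^t,n_s\}$ for $t=O(\log N)$. The other family is entered at time $t'=\log(1/\epsilon_s)/\log\kappa+O(1)$. From then until it is full,
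\[
x_w(t)\asymp\sum_{t'\le j<t}\kappa^{t-j}\epsilon_s\min\{\kappa^j,n_s\}\asymp\epsilon_s\kappa^t\min\{t-t',\ \log B\}.
\]
Since $n_w\gg B\log B$, the minimum is of order $\log B$ by the time this reaches $n_w$. Hence, for anchored nodes in different families,
\eq{res}{d(u,v)=\frac{\log(n_sn_w/B)-\log\log B}{\log\kappa}+O_\PP(1).}
The double logarithm counts the positions along the path at which a bridge can typically be found. It shows that the error term in Proposition \ref{routes} is attained.

\section{Discussion}

We have shown that a mean field recursion determines distances in block models up to a bounded error, provided that it respects two constraints. A family cannot supply more nodes than it contains, and it cannot be explored before a whole node has been reached. In the absence of bottlenecks, these constraints only matter at the two ends of a path. In their presence, they change the coefficient of $\log N$ and produce new phases. For spinodal dimorphic networks, the remaining bounded fluctuations are described exactly by Theorem \ref{law}.

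Our results have definite limits. The number of families is fixed, modules are bounded away from criticality, and we have given no rate of convergence in Theorem \ref{law}. It is natural to expect that for more than two families, the limiting distribution is obtained by composing transforms such as Eq.~\ref{Hdef} along the optimal routes of Eq.~\ref{route}. We have not proved this. It would also be of interest to extend the cutoff recursion to the weighted dimorphic networks suggested in \cite{JP}.

\appendix

\section{Distances from the cutoff recursion}

In this appendix, ``constant'' and ``bounded'' refer to quantities that depend only on $r,\gamma,\ell,\eta$. The $n_c$ and the non-zero off-diagonal $B_{cc'}$ are assumed to exceed each constant that arises. Take $\theta\le\chi$ and $A$ from Lemma \ref{good}, applied with $\eta/3$.

Call non-negative, non-decreasing functions $f_c$ \textit{admissible} if
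\eq{adm}{f_c(y)=0\ \text{ for }y<\theta,\qquad-Ay^{3/4}-y^2/n_c\le f_c(y)-y\le Ay^{3/4}.}
A \textit{trajectory} is a solution of
\[
R(0)=e_a,\qquad R_c(t+1)=\min\{n_c,\ \delta_{ac}+f_c(y_c(t))\},\qquad y(t)=R(t)M,
\]
with admissible $f_c$. By induction, every trajectory is non-decreasing in $t$. The recursion $x$ is a trajectory, with $f_c(y)=\min\{n_c,y\}\one[y\ge\chi]$. On the event of Lemma \ref{good}, so is the solution of Eq.~\ref{sellke}. We shall show that any two trajectories that get started agree up to a bounded delay and a constant factor.

Fix $\zeta\in(0,1/4]$ with $(1-\zeta)^\ell\ge3/4$, and set
\[
K_0=(2A/\zeta)^4,\qquad K=2K_0/\chi,\qquad\sigma=\chi\zeta/4.
\]
Eq.~\ref{adm} and monotonicity give
\eq{step}{y_c(t)\ge K_0\quad\Longrightarrow\quad R_c(t+1)\ge(1-\zeta)\min\{y_c(t),\ \zeta n_c/2\}.}
If $c$ and $c'$ are tied, then by the symmetry of $B$,
\eq{tie}{y_{c'}(t)\ge\gamma R_c(t),\qquad y_{c'}(t)/n_{c'}\ge\gamma R_c(t)/n_c.}
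Together, these show that both a large constant number of nodes and a small constant fraction of a family pass across a tie in one step. Each is reduced by at most the factor $(1-\zeta)\gamma$.

\begin{lemma}\label{grow}
For any trajectory, $R_c(t)\ge K$ implies
\[
R_c(t+2\ell)\ge\min\{\tfrac32R_c(t),\ \sigma n_c\}.
\]
For the recursion $x$, the condition $x_c(t)\ge1$ implies $x_c(t+2\ell)\ge\min\{2x_c(t),\chi n_c\}$.
\end{lemma}

\begin{proof}
For $j\le\ell$, the non-zero entries of $(M^\circ)^j$ are at least $\chi$. Those of $(1-\zeta)^jR_c(t)e_c(M^\circ)^j$ are therefore at least $K_0$. Iterating Eq.~\ref{step} leaves two possibilities.

The first is that $R(t+j)\ge(1-\zeta)^jR_c(t)e_c(M^\circ)^j$ for all $j\le\ell$. In this case Eq.~\ref{H} gives the factor $3/2$.

The second is that within $\ell$ steps, some family at most $\ell$ ties from $c$ reaches a fraction $(1-\zeta)\zeta/2$ of its size. Passing this fraction back across the ties gives
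\[
R_c(t+2\ell)/n_c\ge(1-\zeta)^{\ell+1}\chi\zeta/2\ge\sigma.
\]

For $x$ the same argument applies without the factors $1-\zeta$. Amounts of at least $\chi$ are not cut off, and the second possibility is that some family becomes full.
\end{proof}

In particular, $x_a$ reaches $\chi n_a$. Any family $c$ with $p_{ac}>0$ then reaches $x_c\ge1$, since $\chi B_{ac}\ge1$, and grows in its turn. By connectedness, every $T_{ab}$ is finite.

\begin{lemma}\label{comp}
Let $R$ and $R'$ be trajectories. Suppose that $R_c(t_0)\ge K$ for some $c$ in the module of $a$ and some bounded $t_0$. Then there are constants $C$ and $L_1$ such that $R'(t)\le CR(t+L_1)$ componentwise for all $t$.
\end{lemma}

\begin{proof}
\textit{The accumulated errors are bounded.} Define
\[
\rho_c(\tau):=Ay_c(\tau)^{-1/4}+y_c(\tau)/n_c\qquad\text{if }2K\le y_c(\tau)\le\sigma n_c/4,
\]
and $\rho_c(\tau):=0$ otherwise. In the indicated range, $\rho_c\le1/4$ and
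\[
(1-\rho_c(\tau))\,y_c(\tau)\le R_c(\tau+1)\le2y_c(\tau).
\]
Hence $R_c(\tau+1)$ lies between $K$ and $\sigma n_c/2$. By Lemma \ref{grow}, it grows by a factor of at least $3/2$ every $2\ell$ steps for as long as $y_c$ stays in this range. Both terms of $\rho_c$ are then dominated by geometric series, so that $\sum_{c,\tau}\rho_c(\tau)\le\bar\rho$ for a constant $\bar\rho$.

\textit{One step of the comparison.} Suppose that $y_c(\tau)\ge2K$ and $y'_c(t)\le C'y_c(\tau)$, with $C'\ge8/\sigma$. We claim that
\eq{one}{R'_c(t+1)\le C'e^{4\rho_c(\tau)}R_c(\tau+1).}
If $y_c(\tau)>\sigma n_c/4$, then Eq.~\ref{step} gives $R_c(\tau+1)\ge\sigma n_c/8$, and the claim follows from $R'_c\le n_c$. Otherwise, writing $y=y_c(\tau)$ and $\rho=\rho_c(\tau)$,
\[
R'_c(t+1)\le1+C'y+A(C'y)^{3/4}\le C'(1+2\rho)y\le C'\,\frac{1+2\rho}{1-\rho}\,R_c(\tau+1),
\]
which implies the claim.

\textit{Induction.} We construct strictly increasing times $\tau_t$ and factors $C_t\le C:=(8/\sigma)e^{4\bar\rho}$ such that
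\eq{ind}{R'(t)\le C_tR(\tau_t),\qquad y_c(\tau_t-1)\ge2K\ \text{ whenever }R'_c(t)>0.}
By Eq.~\ref{step}, the second condition implies $R_c(\tau_t)\ge K$.

By hypothesis and Lemma \ref{grow}, some family in the module of $a$ exceeds any given constant within a bounded time. Passing this across ties gives $y_a(\tau_0-1)\ge2K$ for a bounded $\tau_0$. Thus Eq.~\ref{ind} holds at $t=0$ with $C_0=8/\sigma$.

Assume that it holds at $t$. Suppose that $R'$ enters a new family $c$, so that $R'_c(t)=0<R'_c(t+1)$. Then $y'_c(t)\ge\theta$, and there is a $c'\ne c$ with $R'_{c'}(t)M_{c'c}\ge\theta/r$. By Eq.~\ref{ind}, we have $R_{c'}(\tau_t)\ge K$ and $R_{c'}(\tau_t)M_{c'c}\ge\theta/(rC)$. Lemma \ref{grow} now gives
\[
y_c(\tau_t+2\ell j)\ge\min\Big\{\big(\tfrac32\big)^j\frac{\theta}{rC},\ \sigma B_{c'c}\Big\}\ge2K
\]
for a suitable constant $j$.

Set $\tau=\tau_t+2\ell j$ if any new family is entered at this step, and $\tau=\tau_t$ otherwise. In either case $y'(t)\le C_ty(\tau)$, and $y_c(\tau)\ge2K$ for every $c$ with $R'_c(t+1)>0$. By Eq.~\ref{one}, the induction continues with
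\[
\tau_{t+1}=\tau+1,\qquad C_{t+1}=C_t\exp\Big[4\sum_c\rho_c(\tau)\Big].
\]
No value of $\tau$ is used twice, so $C_{t+1}\le C$. A new family is entered at most $r$ times, so $\tau_t\le t+\tau_0+2\ell jr$.
\end{proof}

\begin{proof}[Proof of Eq.~\ref{low}]
By Lemma \ref{grow}, $x_a$ reaches $K$ in bounded time. On the event of Lemma \ref{good}, Lemma \ref{comp} then gives $R_b(t)\le Cx_b(t+L_1)$ for the true neighborhoods $R$.

Let $t=T_{ab}-1-L_1-2\ell j$. If $t<0$ there is nothing to prove. Otherwise, since $x_b(T_{ab}-1)<\chi n_b$, Lemma \ref{grow} forces $x_b(t+L_1)\le\max\{1,2^{-j}n_b\}$. By Eq.~\ref{exch},
\[
\PP(d(u,v)\le t)\le\frac\eta3+\frac{C(1+2^{-j}n_b)}{n_b-1}.
\]
This is at most $\eta$ for a large enough constant $j$.
\end{proof}

\begin{proof}[Proof of Eq.~\ref{up}]
Set $\sigma_1=\sigma[(1-\zeta)\gamma]^r$, and choose an integer $K_2$ with $e^{-K_2\sigma_1\gamma}\le\eta/3$.

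\textit{A bounded exploration from $v$.} Explore $G^\circ$ from $v$ in breadth first order. To process a node, test its pairs with the undiscovered nodes of tied families, one pair at a time. Stop with success as soon as the node being processed has $K_2$ new neighbors in one family. Otherwise stop when no unprocessed node remains, or when $J$ nodes have been processed. The set $U$ of discovered nodes has at most $1+JrK_2$ members, all within distance $J$ of $v$.

By Eq.~\ref{H}, every family is tied to some family $c$, and at least half of $V_c$ is always undiscovered. The number of new neighbors available in $V_c$ therefore dominates a binomial variable with $\lceil n_c/2\rceil$ trials and success probability $1-e^{-\gamma/n_c}$. Each processed node thus leads to success with conditional probability at least $\pi>0$, where $\pi$ depends only on $K_2$ and $\gamma$. Choose $J$ so that $(1-\pi)^J\le\eta/3$.

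If $v$ is $L$-anchored with $L>1+JrK_2$, the exploration cannot run out of nodes. Outside an event of probability $\eta/3$, it then produces a set $Q\subset U$ of $K_2$ unprocessed nodes, all in one family of the module of $b$. No pair inside the complement of $U$ has been tested, nor has any pair between $Q$ and that complement. We condition on this exploration.

\textit{The exploration from $u$.} Suppose that $u$ is $L$-anchored with $L\ge rK$. If $u\in U$, then $d(u,v)\le J$. If the component of $u$ in $G^\circ-U$ has fewer than $rK$ nodes, it must be linked to $U$, and $d(u,v)\le rK+J$. In both cases we are done.

Otherwise, let $R$ count the neighborhoods of $u$ in $G-U$. Then $R_c(\lceil rK\rceil)\ge K$ for some $c$ in the module of $a$. Lemma \ref{good} applies to $G-U$, since $U$ is bounded. Outside a further event of probability $\eta/3$, Lemma \ref{comp} with $R'=x$ gives
\[
R_b(T_{ab}+L_1)\ge\chi n_b/C.
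\]
By Lemma \ref{grow}, $R_b$ reaches $\sigma n_b$ after a bounded number of additional steps. Passing this fraction across ties, there is a constant $L_2$ such that $R_c(T_{ab}+L_2)\ge\sigma_1n_c$ for every $c$ in the module of $b$.

\textit{Joining the two.} The family containing $Q$ is tied to one of these families $c$. The pairs between $Q$ and the $\sigma_1n_c$ or more nodes reached in $V_c$ are untested, and independent of $G-U$. The probability that none of them is a link is at most $e^{-K_2\sigma_1\gamma}\le\eta/3$. If one of them is a link, then $d(u,v)\le T_{ab}+L_2+1+J$. Taking $L$ larger than all the constants above completes the proof of Theorem \ref{main}.
\end{proof}

\section{The variational formula for routes}

We prove Proposition \ref{routes}. Here $\chi=1$, and we write $\bar\kappa=\max_c\kappa_c$.

\textit{Only short routes matter.} A route without repetitions shows that $D_{ab}=O(\log N)$. On the other hand, replace each $\kappa_{c_i}$ by $\bar\kappa$ in Eq.~\ref{route}, and then $\log^+$ by $\log$. The $\beta_i$ cancel, and $n_{c_i}/B_{i+1}=1/M_{c_ic_{i+1}}\ge N^{\epsilon_0}$ for $i<j$. A route with $j$ crossings therefore costs at least $j\epsilon_0\log N/\log\bar\kappa$, and the infimum is attained at bounded $j$.

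\textit{Upper bound.} Take an optimal route, and let $t_i$ be the $i$th term of Eq.~\ref{route}. If $x_{c_i}\ge\beta_i$ at some time, then $\lceil t_i\rceil$ steps later $x_{c_i}\ge n_{c_i}\beta_{i+1}/B_{i+1}$. For $i<j$, one more step gives $x_{c_{i+1}}\ge\beta_{i+1}$, because $1\le\beta_{i+1}\le B_{i+1}\le n_{c_{i+1}}$. Hence
\[
T_{ab}\le D_{ab}+2(j+1)=O(\log N).
\]

\textit{Lower bound.} A \textit{history} is a sequence of families $h_0=a,h_1,\dots,h_t$ such that $x_{h_i}(i)>0$ for all $i$. Its mass starts at one. At step $i$ it is multiplied by $M_{h_{i-1}h_i}$ and then capped at $n_{h_i}$.

Since capping is subadditive, $x_c(t)$ is at most $t+1$ times the total mass of the histories that end in $c$ at time $t$. The factor $t+1$ accounts for the source term $\delta_{ac}$, since mass injected at a later time is dominated by mass that has waited in $V_a$ from the start.

There are at most $(rt)^j$ histories with $j$ changes of family, each of mass at most $\bar\kappa^tN^{-\epsilon_0j}$. For $t\le T_{ab}$, those with more than a suitable constant number of changes therefore contribute at most $1/2$ to the bound on $x_c(t)$. Now $x_c(t)>0$ implies $x_c(t)\ge1$. In that case some history ending in $c$ at time $t$ has mass at least $x_c(t)/\Omega$, where $\Omega=(\log N)^{O(1)}$.

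Choose a history of maximal mass ending in $b$ at time $T_{ab}$. By monotonicity, we may take all of its initial segments to be maximal as well. Its mass is then always at least $1/\Omega$, and is finally at least $n_b/\Omega$. In particular, it changes family a bounded number of times.

Let $c_0,\dots,c_j$ be its route. Let $m_i$ be its mass on entering $c_i$, and $t_i'$ the number of steps that it then takes within $c_i$. Put $\beta_i=\max\{1,m_i\}$, which lies in $[1,B_i]$ for $1\le i\le j$. For $i<j$ we have $m_{i+1}\le m_i\kappa_{c_i}^{t'_i}B_{i+1}/n_{c_i}$, and for the last family $n_b/\Omega\le m_j\kappa_b^{t'_j}$. In both cases,
\[
\kappa_{c_i}^{t_i'}\ge\frac1\Omega\,\frac{n_{c_i}\beta_{i+1}}{\beta_iB_{i+1}}.
\]
Taking logarithms and summing over $i$ gives $T_{ab}\ge D_{ab}-O(\log\log N)$. \qed

\section{The distribution of distances in dimorphic networks}

We prove Theorem \ref{law}. The functions $\psi_c$ and $H$ are increasing and concave, and vanish at zero. A relative error in their argument therefore produces at most the same relative error in their value. We use this fact repeatedly.

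\subsection{One family with an external input}

\begin{lemma}\label{single}
Fix $\kappa>1$ and $A$, and let $\psi$ be the corresponding function in Eq.~\ref{poinc}. Let $n\to\infty$. For $t\ge t_1$, let $R(t)\le n$ and $I(t)\ge0$ be non-decreasing sequences, which like $t_1$ may depend on $n$. Suppose that $R(t_1)\to\infty$, $R(t_1)=o(n)$, $\sup_tI(t)=o(n)$, and
\eq{hyp}{\big|R(t+1)-n(1-e^{-y(t)/n})\big|\le Ay(t)^{3/4},\qquad y(t):=\kappa R(t)+I(t).}
Define
\[
\Lambda(t_1)=R(t_1),\qquad\Lambda(t+1)=\kappa\Lambda(t)+I(t),\qquad\Phi=\lim_{t\to\infty}\kappa^{-t}\Lambda(t).
\]
Then, uniformly in $t\ge t_1$,
\eq{curve}{R(t)=(1+o(1))\,n\,\psi(\Lambda(t)/n),\qquad R(t)/n=\psi(\Phi\kappa^t/n)+o(1).}
\end{lemma}

\begin{proof}
Fix a small $h>0$. While $y(t)\le hn$, we have
\[
R(t+1)=y(t)\big[1+O\big(y(t)^{-1/4}+y(t)/n\big)\big],
\]
and hence $y(t+1)\ge\kappa^{1/2}y(t)$. The relative errors thus sum to $O(h)+o(1)$. Moreover, $y(t)/\Lambda(t+1)$ lies between $1$ and $R(t)/\Lambda(t)$. It follows that $R(t)/\Lambda(t)=1+O(h)+o(1)$, up to and including the first time $\tau$ at which $y(\tau)>hn$. At that time $hn/2\kappa\le R(\tau)\le2hn$. Since $\psi(z)=z+O(z^2)$, the first claim holds for $t\le\tau$ with relative error $O(h)+o(1)$.

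For $t\ge\tau$, both $R(t)/n$ and $\psi(\Lambda(t)/n)$ exceed $h/4\kappa$. By Eqs.~\ref{hyp} and \ref{poinc} respectively, both satisfy
\[
\xi(t+1)=(1+o(1))\big(1-e^{-\kappa\xi(t)}\big)
\]
uniformly in $t$. In the coordinate $\log\xi$, the map $\xi\mapsto1-e^{-\kappa\xi}$ has derivative $\kappa\xi/(e^{\kappa\xi}-1)$. This is bounded away from one for $\xi\ge h/4\kappa$, so the relative error remains $O(h)+o(1)$. Letting $h\to0$ proves the first claim.

The second follows because $\psi$ is $1$-Lipschitz and $0\le\Phi\kappa^t-\Lambda(t)\le\sup I/(\kappa-1)=o(n)$.
\end{proof}

On the event of Lemma \ref{good}, Eq.~\ref{hyp} holds for each family once it has been entered, with
\[
I_s=\epsilon_wR_w,\qquad I_w=\epsilon_sR_s.
\]
Indeed $M_{cc}=\kappa_c+O(1/n_c)$, and both this difference and the term $\delta_{ac}$ are absorbed by increasing $A$. Both inputs are at most $B$, which is $o(n_s)$ and $o(n_w)$. We next show that the strong family soon ceases to feel its input.

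\begin{lemma}\label{late}
On the event of Lemma \ref{good}, suppose that at some time $t_2$ we have $R_s(t_2)\to\infty$, $R_s(t_2)=o(n_s)$ and $\epsilon_wR_w(t_2)=o(R_s(t_2))$. Then, uniformly in $t\ge t_2$,
\eq{strong}{R_s(t)=(1+o(1))\,n_s\,\psi_s\big(\kappa_s^{t-t_2}R_s(t_2)/n_s\big).}
\end{lemma}

\begin{proof}
Apply Lemma \ref{single} to the strong family from time $t_2$, and put $\Gamma_i=\kappa_s^{-i}\Lambda_s(t_2+i)$. This sequence is non-decreasing, and it suffices to show that $\Gamma_\infty=(1+o(1))\Gamma_0$.

Fix $\kappa'\in(\kappa_w,\kappa_s)$, and let $C$ denote constants independent of $N$. Eq.~\ref{env} gives
\[
R_w(t+1)\le\kappa'R_w(t)+2\epsilon_sR_s(t)+C,
\]
and Lemma \ref{single} gives $R_s(t)\le2\Lambda_s(t)$. Iterating,
\[
R_w(t_2+i)\le C\kappa'^{\,i}\big(R_w(t_2)+1\big)+C\epsilon_s\kappa_s^i\Gamma_i.
\]
Since $\Gamma_{i+1}-\Gamma_i=\kappa_s^{-i-1}\epsilon_wR_w(t_2+i)$, we obtain
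\[
\Gamma_{i+1}-\Gamma_i\le C(\kappa'/\kappa_s)^i\epsilon_w\big(R_w(t_2)+1\big)+C\epsilon_s\epsilon_w\Gamma_i.
\]
For $i_0=\lceil\log n_s/\log\kappa_s\rceil$, the hypotheses and the last condition in Eq.~\ref{spin} now give $\Gamma_{i_0}=(1+o(1))\Gamma_0$. The remaining increments sum to at most $CB/n_s=o(1)$.
\end{proof}

\subsection{The first few shells}

From here on, $o(1)$ denotes convergence in probability. The preceding lemmas may be used in this sense because $\eta$ in Lemma \ref{good} is arbitrary.

On any bounded interval, $F_s$ and $F_w$ converge in total variation to independent unit rate Poisson processes $\Pi_s$ and $\Pi_w$. We couple them so that, with probability tending to one, $F_c=\Pi_c$ on an interval whose length tends to infinity.

Let $u\in V_c$. For each fixed $t$, with probability tending to one, the other family has not been entered by time $t$ and $R_c(t)=Z(t)$, where
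\[
Z(0)=1,\qquad Z(t+1)=1+\Pi_c(\kappa_cZ(t)).
\]
This is the cumulative size of a Poisson($\kappa_c$) branching process, so $\kappa_c^{-t}Z(t)\to\kappa_cW_c/(\kappa_c-1)$. Choose $t_1\to\infty$ so slowly that this description persists up to time $t_1$, with $Z(t_1)=o(n_c)$ and $\epsilon_c\kappa_c^{t_1}\to0$.

On the event $W_c=0$, the component of $u$ is bounded in probability and $X=0$. This event therefore makes the same contribution to both sides of Eq.~\ref{exact}, up to $o(1)$. We work on the event $W_c>0$ from now on.

If $u$ is strong, Lemma \ref{late} with $t_2=t_1$ gives
\[
R_s(k)/n_s=\psi_s(g_s(k)W_s)+o(1)
\]
uniformly in $k$, both sides being $o(1)$ for $k<t_1$. By Eq.~\ref{exch}, this proves the theorem for two strong nodes. As the distance is symmetric, it remains only to consider $u\in V_w$.

\subsection{Entering the strong family}

Let $t_*$ be the integer for which $\omega_N:=\epsilon_w\kappa_w^{t_*}\in[1,\kappa_w)$. It suffices to prove the theorem along subsequences on which $\omega_N$ converges, say to $\omega$.

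Apply Lemma \ref{single} to the weak family from time $t_1$. As long as $R_s$ is bounded, the input $I_w$ is $o(1)$. Also $\kappa_w^{t_*}=O(n_w/B)=o(n_w)$, so the weak family is far from full at times $t_*+O(1)$. For each fixed integer $i$, provided that $R_s$ has stayed bounded before time $t_*+i$, we therefore have
\eq{input}{\epsilon_wR_w(t_*+i)=(1+o(1))\,\Omega_0\kappa_w^i,\qquad\Omega_0:=\frac{\omega\kappa_wW_w}{\kappa_w-1}.}

Define $Y$ by $Y(i)=0$ for all sufficiently negative $i$, and
\[
Y(i+1)=\Pi_s\big(\kappa_sY(i)+\Omega_0\kappa_w^i\big).
\]
We claim that for each fixed $i$, $R_s(t_*+i)=Y(i)$ with probability tending to one. For very negative $i$, the input is below the first point of $\Pi_s$ with probability close to one, and both processes vanish. The claim then follows by induction on $i$, using Eqs.~\ref{sellke} and \ref{input}. For the induction step, note that $\Pi_s$ is independent of $W_w$, and that each new argument of $\Pi_s$ exceeds the previous one and is determined by earlier values. Hence $\Pi_s$ is almost surely continuous at that argument.

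Given $W_w$, the process $Y$ is the cumulative size of a Poisson($\kappa_s$) branching process with immigration. The number of immigrants at step $i+1$ is Poisson with mean $\omega W_w\kappa_w^i$. Summing over the immigrants gives
\[
\kappa_s^{-i}Y(i)\to\frac{\kappa_sS_*}{\kappa_s-1},
\]
where $S_*>0$ is the sum in Eq.~\ref{S} with $\omega$ in place of $\epsilon_w$. The limit can be taken term by term because finitely many immigrants arrive at negative times, and because $\sum_{i\ge0}(\kappa_w/\kappa_s)^i<\infty$ controls the conditional mean of the rest.

By Eq.~\ref{Hdef}, given $W_w$, the variable $\kappa_s^{t_*}S$ converges in law to $S_*$. We may thus couple them so that $S=(1+o(1))\kappa_s^{-t_*}S_*$.

Now take $t_2=t_*+J$, where $J\to\infty$ so slowly that these approximations persist and $\epsilon_s\kappa_s^J\to0$. Then $R_s(t_2)$ is of order $\kappa_s^J$, while $\epsilon_wR_w(t_2)$ is of order $\kappa_w^J$. Lemma \ref{late} applies and gives
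\eq{cross}{R_s(t)=(1+o(1))\,n_s\,\psi_s(g_s(t)S)\qquad\text{uniformly in }t\ge t_2.}
For $t<t_2$, both $R_s(t)/n_s$ and $\psi_s(g_s(t)S)$ are $o(1)$. By Eq.~\ref{exch}, this proves the theorem for a weak node and a strong node.

\subsection{Returning to the weak family}

The amplitude of the weak family in Lemma \ref{single} is
\[
\Phi_w=\kappa_w^{-t_1}R_w(t_1)+\sum_{t\ge t_1}\kappa_w^{-t-1}\epsilon_sR_s(t).
\]
The terms with $t<t_2$ sum to $O(\epsilon_sR_s(t_2))=o(1)$. In the remaining terms we insert Eq.~\ref{cross}. The resulting sum can be extended to all $t\in\mathbb Z$, since $\psi_s(z)\le z$ gives
\[
B\sum_{t<t_2}\kappa_w^{-t-1}\psi_s(g_s(t)S)=O\big(\epsilon_s(\kappa_s/\kappa_w)^{t_2}S\big)=o(1).
\]
Substituting $t\to-t-1$ identifies the extended sum with $H$. As $W_w>0$, the additive errors are also relative errors, and
\[
\Phi_w=(1+o(1))\left[\frac{\kappa_wW_w}{\kappa_w-1}+B\,H\big(g_s(0)S\big)\right].
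\]
Using $\kappa_w^kH(z)=H(\kappa_s^kz)$ in the second part of Eq.~\ref{curve}, we find
\[
R_w(k)/n_w=\psi_w\Big(g_w(k)W_w+\epsilon_wH\big(g_s(k)S\big)\Big)+o(1)
\]
uniformly in $k$. Here both sides are $o(1)$ for $k<t_1$.

Finally, let $(S',W_w')$ be an independent copy of $(S,W_w)$. By Eq.~\ref{exch}, the definition of $\psi_w$, and Eq.~\ref{Hdef},
\begin{align*}
\PP(d(u,v)>k)&=\EE\exp\Big[-g_w(k)W_wW_w'-\epsilon_wW_w'H\big(g_s(k)S\big)\Big]+o(1)\\
&=\EE\exp\big[-g_w(k)W_wW_w'-g_s(k)SS'\big]+o(1).
\end{align*}
This is Eq.~\ref{exact} for two weak nodes, and completes the proof of Theorem \ref{law}. \qed

\begin{thebibliography}{99}
\bibitem{TM} J. Travers and S. Milgram, Sociometry \textbf{32}, 425 (1969).
\bibitem{Gr} M. S. Granovetter, Am. J. Sociol. \textbf{78}, 1360 (1973).
\bibitem{HLL} P. W. Holland, K. B. Laskey and S. Leinhardt, Social Networks \textbf{5}, 109 (1983).
\bibitem{FFH} A. Fronczak, P. Fronczak and J. A. Ho{\l}yst, Phys. Rev. E \textbf{70}, 056110 (2004).
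\bibitem{Katzav} E. Katzav et al., \textit{Analytical results for the distribution of shortest path lengths in random networks}, EPL \textbf{111}, 26006 (2015).
\bibitem{HHM} R. van der Hofstad, G. Hooghiemstra and P. Van Mieghem, \textit{Distances in random graphs with finite variance degrees}, Random Struct. Alg. \textbf{27}, 76 (2005).
\bibitem{EHH} H. van den Esker, R. van der Hofstad and G. Hooghiemstra, \textit{Universality for the distance in finite variance random graphs}, J. Stat. Phys. \textbf{133}, 169 (2008).
\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan, \textit{The phase transition in inhomogeneous random graphs}, Random Struct. Alg. \textbf{31}, 3 (2007).
\bibitem{BR} A. D. Barbour and G. Reinert, \textit{The shortest distance in random multi-type intersection graphs}, Random Struct. Alg. \textbf{39}, 179 (2011).
\bibitem{JP} A. D. Jackson and S. P. Patil, \textit{Phases of small worlds: a mean field formulation}, arXiv:2103.14001.
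\bibitem{LJ} S. Loomba and N. S. Jones, \textit{Geodesic length distribution in sparse network ensembles}, arXiv:2111.02330.
\bibitem{Maitra} N. Maitra, \textit{Multipartite random graphs with given degrees: local limit, revisiting the giant, distances}, arXiv:2607.16911.
\bibitem{Asher} E. E. Asher, H. Sanhedrai, N. K. Panduranga, R. Cohen and S. Havlin, \textit{Distance distribution in extreme modular networks}, Phys. Rev. E \textbf{101}, 022313 (2020).
\bibitem{PLSK} L. Pieleanu, M. Laber, N. G. Sabhahit and D. Krioukov, \textit{Percolation in the stochastic block model}, arXiv:2609.27141.
\bibitem{SJS} A. Sarker, A. Jadbabaie and D. Shah, \textit{Unifying epidemic models with mixtures}, arXiv:2201.04960.
\bibitem{Sellke} T. Sellke, J. Appl. Probab. \textbf{20}, 390 (1983).
\bibitem{ST} G. Scalia-Tomba, Adv. Appl. Probab. \textbf{17}, 477 (1985).
\bibitem{BD} \'E. Brunet and B. Derrida, \textit{Shift in the velocity of a front due to a cutoff}, Phys. Rev. E \textbf{56}, 2597 (1997).
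\bibitem{BR2} A. D. Barbour and G. Reinert, \textit{Approximating the epidemic curve}, arXiv:1301.3288.
\bibitem{DMo} R. Durrett and S. Moseley, Theor. Popul. Biol. \textbf{77}, 42 (2010).
\bibitem{NCA} M. D. Nicholson, D. Cheek and T. Antal, \textit{Sequential mutations in exponentially growing populations}, arXiv:2208.02088.
\bibitem{DMa} R. Durrett and J. Mayberry, \textit{Traveling waves of selective sweeps}, arXiv:0910.5730.
\bibitem{AN} K. B. Athreya and P. E. Ney, \textit{Branching Processes} (Springer, 1972), Chapter I.
\end{thebibliography}

\end{document}
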